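\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\du}{\mathrm{d}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Maximum-Likelihood Quantum State Tomography by Rank-One Updates with Nearly Optimal Matrix-Vector Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a randomized algorithm for maximum-likelihood quantum state tomography that works with matrix-vector products and never forms a matrix.
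It reaches expected optimization error \( \eps \) after \( \tO(1/\eps) \) rank-one updates and \( \tO(\eps^{-3/2}) \) products.
These numbers are polylogarithmic in the dimension \( D \), and depend neither on the number \( N \) of measurement outcomes nor on the data.
For rank-one measurements, the running time is \( \tO(ND\eps^{-3/2}) \), nearly linear in the input size, whereas the quantum Cover's method of Lin, Cheng, and Li takes \( \tO((ND^2+D^3)/\eps) \) time.
Subsampling yields a running time of \( \tO(D^2\eps^{-7/2}) \).
We also prove that every randomized algorithm that returns the estimate explicitly needs \( \Omega(\eps^{-3/2}) \) products.
\end{abstract}

\section{Introduction}

In quantum state tomography, an unknown state is to be inferred from the outcomes of \( N \) measurements.
Each outcome is described by a non-zero Hermitian positive semi-definite matrix \( M_n \in \mathbb{C}^{D\times D} \).
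The maximum-likelihood estimate \cite{Hradil} is
\begin{equation}
\hat\rho \in \argmin_{\rho\in\mathcal{D}} f(\rho), \quad f(\rho) \coloneqq -\frac1N\sum_{n=1}^N \log\tr(M_n\rho), \label{eq_problem}
\end{equation}
where \( \mathcal{D} \) is the set of Hermitian positive semi-definite matrices of unit trace.
We call \( \rho\in\mathcal{D} \) \emph{\( \eps \)-optimal} if \( f(\rho)-f(\hat\rho)\le\eps \).
We write \( R(\rho)\coloneqq-\nabla f(\rho) \) and \( \cN(\rho)\coloneqq\rho/\tr\rho \).
The notation \( \tO \) hides powers of \( \log(2D/\eps) \).

The function \( f \) is neither Lipschitz nor smooth on \( \mathcal{D} \), and the popular \( R\rho R \) iteration \cite{Lvovsky} may fail to converge \cite{Rehacek}.
Lin, Cheng, and Li \cite{LCL} extended Cover's method \cite{Cover} to matrices by the rule
\[
\rho_{k+1}=\cN\left(\exp\left(\log\rho_k+\log R(\rho_k)\right)\right).
\]
They showed that the average of the first \( \eps^{-1}\log D \) iterates is \( \eps \)-optimal, at a cost of \( O(ND^2+D^3) \) per iteration.
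Zhao \cite{Zhao} carried this guarantee over to symmetric cones, and Chu and Li \cite{ChuLi} unified such multiplicative methods on the simplex.
Tsai, Cheng, and Li \cite{TCL} removed the dependence on \( N \) by stochastic dual averaging, which takes \( \tO(D^3/\eps^2) \) time.

These algorithms for \eqref{eq_problem} store and diagonalize dense \( D\times D \) matrices.
The data, however, are usually much smaller than \( ND^2 \) numbers.
A measurement in an orthonormal basis, for example, gives \( M_n=v_nv_n^\dagger \), so the input has size \( ND \).
The running time of the quantum Cover's method then exceeds the input size by a factor of at least \( D \), which is exponential in the number of qubits.

The Frank--Wolfe method avoids dense matrices, as it needs one leading eigenvector per step.
Its iteration complexity for \eqref{eq_problem} is \( \tO(N/\eps) \), by a result of Zhao and Freund \cite{ZF}.
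With the Lanczos method, as analyzed by Shinde, Narayanan, and Saunderson \cite{SNS}, this amounts to \( \tO(N\eps^{-3/2}) \) matrix-vector products.
The excess factor is now \( N \).
Recent factorized and matrix-free tomography methods \cite{MMS,TSG} address the same bottleneck but, to our knowledge, have no data-independent complexity bound for \eqref{eq_problem}.

We show that neither factor is necessary.
Define
\[
\cM(\rho)\coloneqq\left(\tr(M_n\rho)\right)_{n=1}^N, \qquad S(w)\coloneqq\frac1N\sum_{n=1}^N w(n)M_n \quad\text{for } w\in\mathbb{R}^N .
\]
Arithmetic operations, functions, and inequalities on \( \mathbb{R}^N \) are entry-wise; thus \( R(\rho)=S(1/\cM(\rho)) \).
By a \emph{product}, we mean one evaluation of \( S(w)x \) or of \( \cM(xx^\dagger) \) for a vector \( x\in\mathbb{C}^D \).

Given \( \eps\in(0,1] \), set
\begin{gather*}
m\coloneqq\lceil 2/\sqrt\eps\,\rceil,\quad L\coloneqq\lceil\log(Dm^2)\rceil,\quad B\coloneqq300L,\quad K\coloneqq B(m^2+mL),\\
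\theta_k\coloneqq\max\{m,\ k/B-mL\},\qquad \gamma_k\coloneqq\frac1{B\theta_k},\qquad 0\le k\le K .
\end{gather*}
In place of the exponential function, we use the polynomial \( \varphi \) given by
\[
F(x)\coloneqq\frac{\mathsf{T}_m(1+2x/m^2)-1}{2x},\quad
p(x)\coloneqq1+\int_{-m^2}^xF(s)^2\,\du s,\quad
\varphi(x)\coloneqq\frac1{m\sqrt D}\left(\frac{p(x)}{p(0)}\right)^L,
\]
where \( \mathsf{T}_m \) is the Chebyshev polynomial of the first kind of degree \( m \).
The algorithm is as follows.
\begin{itemize}
\item Set \( \rho_0=I \), \( y_0=\cM(\rho_0) \), and \( w_0=1/y_0 \).
\item For \( k=1,\ldots,K \), draw an independent standard complex Gaussian vector \( g_k\in\mathbb{C}^D \), normalized so that \( \E[g_kg_k^\dagger]=I \), and compute
\begin{align*}
\tilde w_k&=(1-\gamma_k)w_{k-1}+\gamma_k/y_{k-1}, & u_k&=\varphi\left(\theta_k(S(\tilde w_k)-I)\right)g_k,\\
\rho_k&=(1-\gamma_k)\rho_{k-1}+\gamma_ku_ku_k^\dagger, & z_k&=\cM(u_ku_k^\dagger),\\
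y_k&=(1-\gamma_k)y_{k-1}+\gamma_kz_k, & w_k&=\tilde w_k\left(1-16\gamma_k^2z_k/y_k\right).
\end{align*}
\item Return \( \cN(\rho_K) \).
\end{itemize}
Here \( y_k=\cM(\rho_k) \), and \( S(\tilde w_k) \) is roughly an average of the past matrices \( R(\rho_j) \).
The entries of \( \gamma_kz_k/y_k \) lie in \( [0,1) \) and give the share of the likelihood of each outcome that is due to the new vector.
The last update discounts each outcome in proportion to this share.
This correction is what makes our bound independent of \( N \).

The iterate \( \rho_k \) is stored as a multiple of \( I \) together with a weighted list of the vectors \( u_j \).
Since \( \varphi \) has degree \( L(2m-1) \), an iteration takes at most \( 2Lm \) products.
If each \( M_n \) is given either as a sparse matrix or in a factored form \( V_nV_n^\dagger \), with \( \mathrm{nnz} \) non-zero entries in total, then a product costs \( O(\mathrm{nnz}+D) \) operations, and so does the initialization.

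\begin{theorem}\label{thm_main}
For any non-zero Hermitian positive semi-definite matrices \( M_1,\ldots,M_N \), the algorithm satisfies
\[
\E\left[f(\cN(\rho_K))\right]-f(\hat\rho)\le\eps .
\]
It performs \( K=O(L\eps^{-1}+L^2\eps^{-1/2}) \) iterations and \( O(L^2\eps^{-3/2}+L^3\eps^{-1}) \) products, where \( L=O(\log(2D/\eps)) \).
In particular, it runs in \( \tO((\mathrm{nnz}+D)\eps^{-3/2}) \) time.
\end{theorem}

The exponent \( 3/2 \) cannot be improved, even for rank-one measurements.
Let \( M_n=v_nv_n^\dagger \), and let \( V\in\mathbb{C}^{N\times D} \) have rows \( v_n^\dagger \).
Then \( S(w)x=V^\dagger\operatorname{diag}(w)Vx/N \) and \( \cM(xx^\dagger)=|Vx|^2 \), so a product takes at most two multiplications of a vector by \( V \) or \( V^\dagger \).

\begin{theorem}\label{thm_lower}
There are absolute constants \( c,\eps_0>0 \) with the following property.
For every \( \eps\in(0,\eps_0] \), there exist \( D=O(\eps^{-3/2}) \) and \( N\le(2D)^8 \) such that the following holds.
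Suppose a randomized algorithm accesses \( V \) only through \( Q \) adaptive multiplications of a vector by \( V \) or \( V^\dagger \), and for every \( V\in\mathbb{C}^{N\times D} \) with non-zero rows returns an \( \eps \)-optimal matrix with probability at least \( 3/4 \).
Then \( Q\ge c\eps^{-3/2} \).
\end{theorem}

\begin{remark}
The output in Theorem \ref{thm_lower} may have any rank, but it must be explicit, i.e., determined without further access to \( V \).
Our initialization reads the numbers \( \tr M_n \), which this model does not provide.
Remark \ref{rem_init} gives a random initialization that does not need them.
Hence the two theorems match in the same model, up to logarithmic factors.
\end{remark}

As the output has only \( \tO(D/\eps) \) parameters, it is enough to run the algorithm on a subsample.

\begin{corollary}\label{cor_sample}
Suppose that \( \tr M_n \) and \( M_nx \) can be computed in time \( T_1\ge D \) for any given \( n \) and \( x \).
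Then an \( \eps \)-optimal matrix can be found, with probability at least \( 3/4 \), in \( \tO(T_1D\eps^{-7/2}) \) time.
\end{corollary}

For rank-one measurements and standard matrix multiplication, the running times compare as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
Quantum Cover's method \cite{LCL,Zhao} & \( \tO((ND^2+D^3)\eps^{-1}) \)\\
Frank--Wolfe with Lanczos \cite{ZF,SNS} & \( \tO(N^2D\eps^{-3/2}) \)\\
Stochastic dual averaging \cite{TCL} & \( \tO(D^3\eps^{-2}) \)\\
\midrule
Theorem \ref{thm_main} & \( \tO(ND\eps^{-3/2}) \)\\
Corollary \ref{cor_sample} & \( \tO(D^2\eps^{-7/2}) \)\\
\bottomrule
\end{tabular}
\end{center}
Up to logarithms, Theorem \ref{thm_main} gains a factor of at least \( D\sqrt\eps \) over the first row and a factor of \( N \) over the second.
Corollary \ref{cor_sample} gains a factor of \( D\eps^{3/2} \) over the third.
The gains over the first and third rows thus concern the regime where \( D \) is large relative to \( 1/\eps \).
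For dense and unstructured \( M_n \), one should form \( S(\tilde w_k) \) once per iteration.
An iteration then costs \( \tO(ND^2+D^2\eps^{-1/2}) \), so the gain is limited to the term \( D^3 \).
All costs are in exact arithmetic, and we have not optimized the constants.

Several ingredients of the algorithm have precedents.
Sketching a matrix exponential with random vectors goes back to Arora and Kale \cite{AK}.
Sketches of constant rank are due to Allen-Zhu and Li \cite{AL} and to Carmon et al.\ \cite{CDST}, whose rank-one sketch is the closest to ours.
The latter analysis is for bounded linear losses, and takes \( \tO(\eps^{-2}) \) iterations in its application to semidefinite programming.
The square-root saving in the degree by Chebyshev polynomials is classical (see, e.g., \cite{SV}).
Our potential function is a smoothed duality gap in the spirit of Nesterov \cite{Nesterov}, and the two weight sequences resemble those of optimistic online learning \cite{RS}.
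The new point is that one correction step offsets both the unbounded curvature of the logarithmic loss and the noise of a single Gaussian sample, separately for every outcome.

\section{Proof of Theorem \ref{thm_main}}

Write \( \avg[x] \) for the average of the entries of \( x\in\mathbb{R}^N \), and \( \ip\cdot\cdot \) for the Hilbert--Schmidt inner product.
Matrix inequalities refer to the positive semi-definite order.
In this section, we allow any initial matrix \( \rho_0\ge0 \) with \( \cM(\rho_0)>0 \) and \( R(\rho_0)\le I \).
The choice \( \rho_0=I \) qualifies, because \( M_n/\tr M_n\le I \).

The parameters satisfy \( m\ge2 \), \( L\ge2 \), \( m\le\theta_k\le m^2=\theta_K \), and \( \gamma_k\le1/1200 \).
In particular, \( y_k \), \( w_k \), and \( \tilde w_k \) are positive.
Since \( 1/\gamma_k\le1/\gamma_{k-1}+1 \), we also have
\begin{equation}
\gamma_k\ge(1-\gamma_k)\gamma_{k-1}, \quad\text{or equivalently,}\quad \theta_k^{-1}\ge(1-\gamma_k)\theta_{k-1}^{-1}. \label{eq_steps}
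\end{equation}
Define
\[
P\coloneqq\varphi^2,\qquad H(x)\coloneqq\int_0^xP(s)\,\du s,\qquad h_k(S)\coloneqq\theta_k^{-1}\tr H\left(\theta_k(S-I)\right)\quad\text{for } S\ge0 .
\]
The spectrum of \( \theta_k(S-I) \) lies in \( [-m^2,\infty) \).
The potential function is
\[
\Phi_k\coloneqq-\avg\left[\log(w_ky_k)\right]+\tr\rho_k-1+h_k(S(w_k)).
\]

The first lemma collects the properties of the polynomial.
They hold on a whole half-line, so no bound on the norm of \( S(\tilde w_k) \) will be needed.

\begin{lemma}\label{lem_poly}
The function \( P \) is positive and non-decreasing on \( [-m^2,\infty) \), with \( P(0)=1/(Dm^2) \) and \( P(2)\ge1 \).
Moreover,
\[
(\theta+x)P'(x)\le6L\theta P(x)\qquad\text{for all }\theta\in[m,m^2]\text{ and }x\ge-\theta .
\]
\end{lemma}

\begin{proof}
For \( x=-m^2\sin^2\omega \), we have \( F(x)=\sin^2(m\omega)/(m^2\sin^2\omega) \).
Hence \( 0\le F(x)\le\min\{1,1/|x|\} \) on \( [-m^2,0] \), and therefore \( 0\le p'\le1\le p\le3 \) on this interval.
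The same formula locates the \( m-1 \) roots of \( F \):
\[
F(x)=\prod_{j=1}^{m-1}\left(1+\frac{x}{m^2\sin^2(j\pi/m)}\right),\qquad \sum_{j=1}^{m-1}\frac1{m^2\sin^2(j\pi/m)}=F'(0)=\frac{m^2-1}{3m^2}.
\]
Thus \( F\ge1 \) and \( F'\le F/3 \) on \( [0,\infty) \).
It follows that \( p''\le p' \) there, so \( p-p' \) is non-decreasing on \( [0,\infty) \).
We conclude that \( 0\le p'\le p \) on all of \( [-m^2,\infty) \).

The polynomial \( p \) has degree \( 2m-1 \) and non-negative coefficients.
Hence \( xp'(x)\le2mp(x) \) for \( x\ge0 \), and this inequality is trivial on \( [-m^2,0] \).
Therefore,
\[
(\theta+x)\frac{P'(x)}{P(x)}=2L(\theta+x)\frac{p'(x)}{p(x)}\le2L(\theta+2m)\le6L\theta .
\]
Finally, \( p(2)\ge p(0)+2\ge(5/3)p(0) \) and \( (5/3)^2>\mathrm{e} \), so \( P(2)\ge\mathrm{e}^L/(Dm^2)\ge1 \).
\end{proof}

Next, we check that the potential controls the optimization error.

\begin{lemma}\label{lem_error}
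We have \( f(\cN(\rho_K))-f(\hat\rho)\le\Phi_K+3/m^2 \).
\end{lemma}

\begin{proof}
By the inequality \( \log x\le x-1 \),
\begin{align*}
f(\cN(\rho_K))&\le-\avg[\log y_K]+\tr\rho_K-1,\\
\avg[\log w_K]-f(\hat\rho)&=\avg\left[\log(w_K\cM(\hat\rho))\right]\le\ip{S(w_K)}{\hat\rho}-1\le\lambda_{\max}(S(w_K))-1 .
\end{align*}
Lemma \ref{lem_poly} implies that \( H(x)\ge x-2 \) and \( H(x)\ge-1/D \) on \( [-m^2,\infty) \).
Apply the first bound to the largest eigenvalue of \( m^2(S(w_K)-I) \) and the second to the others.
This gives \( \lambda_{\max}(S(w_K))-1\le h_K(S(w_K))+3/m^2 \).
Combining the three inequalities proves the lemma.
\end{proof}

The following lemma quantifies what the correction step gains.

\begin{lemma}\label{lem_decrease}
If \( 0\le\Delta\le16\gamma_kS \), then
\[
h_k(S-\Delta)\le h_k(S)-\tfrac35\ip{P(\theta_k(S-I))}{\Delta}.
\]
\end{lemma}

\begin{proof}
By continuity, we may assume \( S>0 \).
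Put \( P_k(s)\coloneqq P(\theta_k(s-1)) \), \( \nu\coloneqq6L\theta_k \), and \( \kappa\coloneqq16\gamma_k \).
Then \( \nu\ge1 \) and \( \kappa\le1/(3\nu) \).
Lemma \ref{lem_poly} says that \( sP_k'(s)\le\nu P_k(s) \) for \( s\ge0 \).
For \( s>s'>0 \), this and Bernoulli's inequality give \( P_k(s')\ge P_k(s)(s'/s)^\nu\ge P_k(s)(1-\nu(s-s')/s) \).
So the divided difference of \( P_k \) satisfies
\[
P_k^{[1]}(s,s')\le\nu\frac{P_k(s)}{s}\le\nu\left(\frac{P_k(s)}{s'}+\frac{P_k(s')}{s}\right).
\]
By symmetry and continuity, the inequality between the outer terms holds for all \( s,s'>0 \).

For \( t\in[0,1] \), let \( S_t\coloneqq S-t\Delta \) and \( \psi(t)\coloneqq\ip{P_k(S_t)}{\Delta}=-\frac{\du}{\du t}h_k(S_t) \).
We have \( 0\le\Delta\le\frac{\kappa}{1-\kappa}S_t\le S_t/(2\nu) \), which implies \( \Delta S_t^{-1}\Delta\le\Delta/(2\nu) \).
In an eigenbasis of \( S_t \), with eigenvalues \( s_i \), the Daleckii--Krein formula \cite[Section V.3]{Bhatia} gives
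\[
-\psi'(t)=\sum_{i,j}P_k^{[1]}(s_i,s_j)|\Delta_{ij}|^2\le2\nu\ip{P_k(S_t)}{\Delta S_t^{-1}\Delta}\le\psi(t).
\]
Hence \( \psi(t)\ge\mathrm{e}^{-t}\psi(0) \), and \( h_k(S)-h_k(S-\Delta)=\int_0^1\psi(t)\,\du t\ge(1-1/\mathrm{e})\psi(0)\ge\frac35\psi(0) \).
\end{proof}

The core of the analysis is a one-step inequality.
Let \( \E_k \) denote the expectation over \( g_k \) given the past.\footnote{All expectations below are finite. Indeed, \( y_k\ge y_0\prod_{j\le k}(1-\gamma_j) \), so the weights and the conditional covariance of \( u_k \) have deterministic upper bounds. The proof below also bounds \( w_ky_k \) away from zero.}

\begin{lemma}\label{lem_step}
For \( 1\le k\le K \), we have \( \E_k[\Phi_k]\le(1-\gamma_k)\Phi_{k-1}+65\gamma_k^2 \).
\end{lemma}

\begin{proof}
Write \( \gamma=\gamma_k \), \( \kappa=16\gamma \), \( y=y_{k-1} \), \( w=w_{k-1} \), and \( \tilde w=\tilde w_k \).
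Define
\[
X\coloneqq\theta_k(S(\tilde w)-I),\quad \Sigma\coloneqq P(X)=\E_k[u_ku_k^\dagger],\quad a\coloneqq\frac{\gamma z_k}{(1-\gamma)y},\quad \alpha\coloneqq\E_k[a]=\frac{\gamma\cM(\Sigma)}{(1-\gamma)y}.
\]
Then \( y_k=(1-\gamma)y(1+a) \) and \( w_k=\tilde w(1-\kappa a/(1+a)) \), so
\begin{equation}
w_ky_k=(1-\gamma)\,\tilde wy\,\left(1+(1-\kappa)a\right),\qquad \tilde wy=(1-\gamma)wy+\gamma . \label{eq_product}
\end{equation}

\emph{An invariant.}
We claim that
\begin{equation}
\tilde w_ky_{k-1}\ge1/2\qquad\text{for all }k. \label{eq_invariant}
\end{equation}
The left-hand side equals \( 1 \) for \( k=1 \).
If the claim holds for some \( k<K \), then \eqref{eq_product} and \eqref{eq_steps} give
\[
\tilde w_{k+1}y_k\ge\frac{(1-\gamma_{k+1})(1-\gamma_k)}2+\gamma_{k+1}=\frac12+\frac{\gamma_{k+1}-(1-\gamma_{k+1})\gamma_k}2\ge\frac12 .
\]

\emph{The Gaussian sample.}
We have \( \E_k[z_k(n)^2]=\ip{M_n}\Sigma^2+\tr(M_n\Sigma M_n\Sigma)\le2\ip{M_n}\Sigma^2 \), so \( \E_k[a^2]\le2\alpha^2 \).
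For a non-negative random variable \( b \), the Cauchy--Schwarz inequality gives \( (\E b)^2\le\E[b/(1+b)]\,\E[b+b^2] \).
We apply this to the entries of \( a \) and of \( a/2 \).
Together with \( \log(1+a)\ge a/(1+a/2) \), it yields
\begin{equation}
\E_k\left[\frac a{1+a}\right]\ge\frac\alpha{1+2\alpha},\qquad \E_k\left[\log(1+a)\right]\ge\frac\alpha{1+\alpha}. \label{eq_gauss}
\end{equation}

\emph{The logarithmic and trace terms.}
By concavity of the logarithm, \( \log(\tilde wy)\ge(1-\gamma)\log(wy) \) and \( \log(1+(1-\kappa)a)\ge(1-\kappa)\log(1+a) \).
Also \( -\log(1-\gamma)\le\gamma+\gamma^2 \).
Hence \eqref{eq_product} and \eqref{eq_gauss} imply
\begin{equation}
\E_k\left[-\avg[\log(w_ky_k)]\right]\le-(1-\gamma)\avg[\log(wy)]+\gamma+\gamma^2-\avg\left[\frac{(1-\kappa)\alpha}{1+\alpha}\right]. \label{eq_log}
\end{equation}
The update of \( \rho_k \) gives
\begin{equation}
\E_k[\tr\rho_k-1]=(1-\gamma)(\tr\rho_{k-1}-1)-\gamma+\gamma\tr\Sigma . \label{eq_trace}
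\end{equation}

\emph{The step from \( w \) to \( \tilde w \).}
Let \( \beta\coloneqq\tr H(X)-\ip\Sigma X \).
Since \( H \) is convex on \( [-m^2,\infty) \), Klein's inequality gives \( \tr H(X')\ge\beta+\ip\Sigma{X'} \) for every Hermitian \( X'\ge-m^2I \).
The choice \( X'=0 \) shows that \( \beta\le0 \).
The choice \( X'=\theta_{k-1}(S(w)-I) \) and the definition of \( \beta \) give, respectively,
\[
h_{k-1}(S(w))\ge\frac\beta{\theta_{k-1}}+\ip\Sigma{S(w)-I},\qquad h_k(S(\tilde w))=\frac\beta{\theta_k}+\ip\Sigma{S(\tilde w)-I}.
\]
Recall that \( S(\tilde w)=(1-\gamma)S(w)+\gamma S(1/y) \).
By \eqref{eq_steps} and \( \beta\le0 \), we obtain
\begin{equation}
h_k(S(\tilde w))-(1-\gamma)h_{k-1}(S(w))\le\gamma\ip\Sigma{S(1/y)-I}\le\avg[\alpha]-\gamma\tr\Sigma . \label{eq_predict}
\end{equation}

\emph{The step from \( \tilde w \) to \( w_k \).}
The matrix \( \Delta\coloneqq S(\tilde w)-S(w_k)=\kappa S(\tilde wa/(1+a)) \) satisfies \( 0\le\Delta\le\kappa S(\tilde w) \).
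By \eqref{eq_invariant},
\[
\tfrac35\kappa\tilde w\cM(\Sigma)=\tfrac{48}5(1-\gamma)\,\tilde wy\,\alpha\ge4\alpha .
\]
Lemma \ref{lem_decrease} and \eqref{eq_gauss} then give
\begin{equation}
\E_k[h_k(S(w_k))]-h_k(S(\tilde w))\le-\avg\left[\frac{4\alpha^2}{1+2\alpha}\right]\le-\avg\left[\frac{2\alpha^2}{1+\alpha}\right]. \label{eq_correct}
\end{equation}

We now add \eqref{eq_log}--\eqref{eq_correct}.
The terms \( \pm\gamma \) and \( \pm\gamma\tr\Sigma \) cancel.
However large the entries of \( \alpha \) are, we have
\[
\alpha-\frac{(1-\kappa)\alpha}{1+\alpha}-\frac{2\alpha^2}{1+\alpha}=\frac{\kappa\alpha-\alpha^2}{1+\alpha}\le\frac{\kappa^2}4=64\gamma^2 .
\]
The lemma follows.
\end{proof}

It remains to solve the recursion.

\begin{proof}[Proof of Theorem \ref{thm_main}]
We have \( w_0y_0=1 \) and \( S(w_0)=R(\rho_0)\le I \), so \( \Phi_0\le\tr\rho_0 \).
Let \( k_0\coloneqq Bm(L+1) \).
For \( k\le k_0 \), we have \( \gamma_k=1/(Bm) \), and Lemma \ref{lem_step} gives
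\[
\E[\Phi_{k_0}]\le\mathrm{e}^{-L-1}\tr\rho_0+\frac{65}{Bm}.
\]
For \( k>k_0 \), we have \( 1/\gamma_k=1/\gamma_{k-1}+1 \), so the lemma gives \( \E[\Phi_k]/\gamma_k\le\E[\Phi_{k-1}]/\gamma_{k-1}+65\gamma_k \).
Summing over \( k_0<k\le K \), we get
\[
Bm^2\,\E[\Phi_K]\le Bm\,\E[\Phi_{k_0}]+65\log m\le Bm\,\mathrm{e}^{-L-1}\tr\rho_0+65(1+\log m).
\]
Notice that \( 1+\log m\le L \), \( \mathrm{e}^{-L}\le1/(Dm^2) \), and \( \mathrm{e}m\ge5 \).
By Lemma \ref{lem_error},
\begin{equation}
\E\left[f(\cN(\rho_K))\right]-f(\hat\rho)\le\frac1{m^2}\left(3+\frac{65}{300}+\frac{\tr\rho_0}{5D}\right). \label{eq_final}
\end{equation}
For \( \rho_0=I \), the right-hand side is at most \( 4/m^2\le\eps \).
The number of products is at most \( 2LmK \).
\end{proof}

\begin{remark}\label{rem_init}
For rank-one measurements, take \( \rho_0=20(gg^\dagger+g'g'^\dagger) \) with independent standard complex Gaussian vectors \( g \) and \( g' \).
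Then \( y_0 \) costs two products.
Each ratio \( \tr(M_n\rho_0)/(20\tr M_n) \) is a sum of two independent standard exponential variables, so its reciprocal has mean one.
Hence \( \E[\tr R(\rho_0)]=1/20 \).
By Markov's inequality, \( R(\rho_0)\le I \) and \( \tr\rho_0\le800D \) hold together with probability at least \( 0.9 \).
In that case, the bound \eqref{eq_final} is at most \( 41\eps \).
Running the algorithm with \( \eps/410 \) in place of \( \eps \) thus returns an \( \eps \)-optimal matrix of rank \( \tO(1/\eps) \) with probability at least \( 0.81 \).
\end{remark}

\section{Proof of Theorem \ref{thm_lower}}

We construct an instance on which a good estimate must be spread over \( \Omega(1/\eps) \) approximate bottom eigenvectors of a Wishart matrix.
We then show that a multiplication reveals only \( O(\sqrt\eps) \) such directions on average.
The use of Wishart matrices follows Braverman et al.\ \cite{BHSW}; see \cite{Zhang} for a related use in low-rank approximation.

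Below, \( c \) and \( C \) denote positive absolute constants that may change from line to line, and \( \eps \) is sufficiently small.
Let \( G_d \) be a real \( d\times d \) matrix with independent standard Gaussian entries.
Set
\[
r\coloneqq\lceil1/\eps\rceil,\qquad D\coloneqq\lceil r^{3/2}\rceil,\qquad W\coloneqq G_D^\top G_D/D,\qquad A\coloneqq I-W/10 .
\]
We use three known facts.
\begin{itemize}
\item[(F1)] The probability that \( \|W\|\le5 \) tends to one as \( D\to\infty \) \cite{Geman}.
\item[(F2)] For \( 1\le j\le d/2 \), the \( j \)-th smallest eigenvalue of \( G_d^\top G_d \) lies in \( [cj^2/d,\,Cj^2/d] \) with probability at least \( 1-C\mathrm{e}^{-cj^2} \) \cite{Szarek}.
\item[(F3)] Suppose \( W \) is multiplied by \( q<D \) adaptively chosen real orthonormal vectors.
Complete them to an orthonormal basis that depends only on the transcript of queries and answers.
Partition \( W \) in this basis, with \( W_{11} \) of size \( q\times q \).
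Then the Schur complement \( W'\coloneqq W_{22}-W_{21}W_{11}^{-1}W_{12} \) is independent of the transcript and is distributed as \( G_{D-q}^\top G_{D-q}/D \) \cite{BHSW}.
\end{itemize}

Fix vectors \( \xi_1,\ldots,\xi_N\in\mathbb{R}^D \) such that, for a uniformly random index \( n \), the coordinates of \( \xi_n \) are \( 8 \)-wise independent and uniform on \( \{\pm\sqrt{1/2},\pm\sqrt{3/2}\} \).
The standard construction achieves \( N\le(2D)^8 \): evaluate each polynomial of degree at most \( 7 \) over a field of size \( 2^l\in[D,2D) \) at \( D \) distinct points, and keep two bits of each value.
The hard instance is \( v_n\coloneqq A\xi_n \).
These vectors are non-zero almost surely.

A multiplication by \( V \) or \( V^\dagger \) can be simulated with two multiplications of real vectors by \( W \).
Since \( f(\rho)=f(\operatorname{Re}\rho) \), we may assume that the output is real.
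For real \( \rho\in\mathcal{D} \), we have
\begin{equation}
f(\rho)=-\log\tr(A\rho A)+e(\cN(A\rho A)),\qquad e(\tau)\coloneqq-\frac1N\sum_{n=1}^N\log(\xi_n^\top\tau\xi_n). \label{eq_split}
\end{equation}
We will also use the following scalar bounds, valid for \( x\ge x_0 \) and \( 0<x_0\le1 \):
\begin{equation}
\frac{(x-1)^2}{2(1+|x-1|)}\le x-1-\log x\le(x-1)^2+\mathbf{1}_{\{x<1/2\}}\log\frac1{x_0}. \label{eq_scalar}
\end{equation}
The upper bound is immediate for \( x<1/2 \), and the rest follows from \( x-1-\log x=\int_1^x(s-1)s^{-1}\,\du s \).

\begin{lemma}\label{lem_reduction}
There is an absolute constant \( C_1 \) such that, with probability tending to one as \( \eps\to0 \), we have \( \|W\|\le5 \) and every real \( \eps \)-optimal \( \rho \) satisfies \( \ip W\rho+\tr(\rho^2)\le C_1\eps \).
\end{lemma}

\begin{proof}
Let \( \tau\in\mathcal{D} \) be real.
Put \( \mu\coloneqq\tr(\tau^2)\le1 \) and \( \zeta(n)\coloneqq\xi_n^\top\tau\xi_n-1 \).
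Then
\[
\avg[\zeta]=0,\qquad \avg[\zeta^2]=\frac14\sum_i\tau_{ii}^2+2\sum_{i\ne j}\tau_{ij}^2\in[\mu/4,2\mu],\qquad \avg[\zeta^4]\le C\mu^2 .
\]
The last bound is Whittle's moment inequality for quadratic forms in independent variables \cite{Whittle}.
It applies because \( \zeta^4 \) has degree \( 8 \) in the coordinates.
Since \( e(\tau)=\avg[\zeta-\log(1+\zeta)] \), the bound \eqref{eq_scalar} and the Cauchy--Schwarz inequality give
\begin{equation}
e(\tau)\ge\frac{\avg[\zeta^2]^2}{2\avg[\zeta^2+|\zeta|^3]}\ge c\mu . \label{eq_e_lower}
\end{equation}
If, in addition, \( \tau\ge I/(4rD) \), then \( 1+\zeta\ge1/(8r) \).
Using \( \mathbf{1}_{\{\zeta<-1/2\}}\le16\zeta^4 \) in \eqref{eq_scalar}, we get
\begin{equation}
e(\tau)\le2\mu+C\mu^2\log(8r). \label{eq_e_upper}
\end{equation}

By (F1) and (F2), we may assume that \( \|W\|\le5 \) and that the \( r \) smallest eigenvalues of \( W \) are at most \( Cr^2/D^2\le C/r \).
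Then \( I/2\le A\le I \) and \( I-W/5\le A^2\le I-W/10 \).
For every real \( \rho\in\mathcal{D} \) and \( \tau=\cN(A\rho A) \), it follows that \( \tr(A\rho A)\in[1/4,1] \) and
\[
\tfrac1{10}\ip W\rho\le-\log\tr(A\rho A)\le\ip W\rho,\qquad \tfrac14\|\rho\|_{\mathrm{F}}\le\|\tau\|_{\mathrm{F}}\le4\|\rho\|_{\mathrm{F}} .
\]
So \eqref{eq_split} and \eqref{eq_e_lower} give \( f(\rho)\ge c(\ip W\rho+\tr(\rho^2)) \).

It remains to show that \( f(\hat\rho)\le C\eps \).
Let \( \Pi \) be the projection onto the span of the \( r \) bottom eigenvectors of \( W \), and let \( \sigma\coloneqq(1-1/r)\Pi/r+I/(rD)\in\mathcal{D} \).
Then \( \ip W\sigma\le C/r \), \( \tr(\sigma^2)\le2/r \), and \( \cN(A\sigma A)\ge I/(4rD) \).
By \eqref{eq_split} and \eqref{eq_e_upper}, \( f(\sigma)\le C/r\le C\eps \).
\end{proof}

For \( t>0 \) and a positive definite matrix \( Z \), define \( \Lambda_t(Z)\coloneqq\log\det(I+tZ^{-1})\ge0 \).
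Each eigenvalue of \( Z \) in \( (0,t] \) contributes at least \( \log2 \) to \( \Lambda_t(Z) \).
The next lemma therefore limits the number of small eigenvalues of \( W_{11} \).

\begin{lemma}\label{lem_count}
In the setting of \textup{(F3)}, if \( q\le D/2 \) and \( t\le1 \), then \( \E[\Lambda_t(W_{11})]\le Cq(\sqrt t+1/D) \).
\end{lemma}

\begin{proof}
The Schur complement of \( W_{11}+tI \) in \( W+tI \) is at least \( W'+tI \).
Taking determinants gives \( \Lambda_t(W)\ge\Lambda_t(W_{11})+\Lambda_t(W') \).
Let \( \ell_d\coloneqq\E[\Lambda_t(G_d^\top G_d/D)] \), which is finite because \( \log|\det G_d| \) is integrable.
By (F3), \( \E[\Lambda_t(W_{11})]\le\ell_D-\ell_{D-q} \).
It suffices to show that \( \ell_d-\ell_{d-1}\le C(\sqrt t+1/D) \) for \( D/2<d\le D \).

Rotating the first column of \( G_d \) onto the first coordinate axis, we can write
\[
G_d^\top G_d=\begin{pmatrix}\chi&\sqrt\chi\,g^\top\\ \sqrt\chi\,g&gg^\top+Z\end{pmatrix}.
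\]
Here \( \chi \) is chi-squared with \( d \) degrees of freedom, \( g\in\mathbb{R}^{d-1} \) is standard Gaussian, \( Z \) is distributed as \( G_{d-1}^\top G_{d-1} \), and the three are independent.
With \( s\coloneqq tD \), we have
\[
\det(G_d^\top G_d+sI)=\left(\chi+s+sg^\top(Z+sI)^{-1}g\right)\det(Z+sI),\qquad \det(G_d^\top G_d)=\chi\det Z .
\]
Since \( \E[1/\chi]=1/(d-2) \), it follows that
\[
\ell_d-\ell_{d-1}=\E\left[\log\left(1+\frac{s+sg^\top(Z+sI)^{-1}g}\chi\right)\right]\le\frac{s+\E\left[s\tr((Z+sI)^{-1})\right]}{d-2}.
\]
The upper half of the spectrum of \( Z \) contributes no more to the trace than the lower half.
By (F2),
\[
\E\left[s\tr((Z+sI)^{-1})\right]\le1+2\sum_{j\ge1}\left(\frac s{s+cj^2/D}+C\mathrm{e}^{-cj^2}\right)\le C(1+D\sqrt t).
\]
As \( s\le D\sqrt t \) and \( d-2\ge cD \), the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Run the algorithm on the random instance.
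Fix its internal randomness so that it succeeds with probability at least \( 3/4 \) over \( W \).
Let \( q\coloneqq2Q \).
If \( q>D/2 \), there is nothing to prove.
Otherwise, after orthogonalizing the queries and adding more if necessary, we may assume that exactly \( q \) real orthonormal vectors are multiplied by \( W \).
Partition the output \( \rho \) in the basis of (F3).
Its blocks are functions of the transcript.

Since \( W\ge0\oplus W' \), we have \( \ip W\rho\ge\ip{W'}{\rho_{22}} \).
Given the transcript, the right-hand side has mean at least \( (\tr\rho_{22})/2 \) and variance at most \( 2(\tr\rho_{22})^2/D \), by (F3).
By Chebyshev's inequality, \( \tr\rho_{22}\le4\ip W\rho \) with probability at least \( 1-32/D \).
Together with Lemma \ref{lem_reduction}, this shows that with probability at least \( 1/2 \),
\[
\|W\|\le5,\qquad \ip W\rho\le C_1\eps,\qquad \tr(\rho^2)\le C_1\eps,\qquad \tr\rho_{22}\le4C_1\eps\le1/2 .
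\]
Consider this event, and let \( \Pi_1 \) be the projection onto the span of the queries.
Writing \( \Pi_1=I-(I-\Pi_1) \), we get
\[
\ip{W_{11}}{\rho_{11}}=\|W^{1/2}\Pi_1\rho^{1/2}\|_{\mathrm{F}}^2\le2\ip W\rho+2\|W\|\tr\rho_{22}\le42C_1\eps .
\]
Let \( t\coloneqq168C_1\eps\le1 \), and let \( \Gamma \) be the spectral projection of \( W_{11} \) for the interval \( [0,t] \).
Then
\[
\frac14\le\tr\rho_{11}-\frac{\ip{W_{11}}{\rho_{11}}}t\le\ip\Gamma{\rho_{11}}\le\sqrt{\operatorname{rank}(\Gamma)\,C_1\eps}.
\]
Thus \( \Lambda_t(W_{11})\ge(\log2)/(16C_1\eps) \) with probability at least \( 1/2 \).
On the other hand, \( \E[\Lambda_t(W_{11})]\le Cq\sqrt\eps \) by Lemma \ref{lem_count}.
Hence \( q\ge c\eps^{-3/2} \).
\end{proof}

\section{Proof of Corollary \ref{cor_sample}}

We use the classical likelihood-ratio argument for sieve estimators (see, e.g., \cite{WS}).
Let \( \eta\in(0,1/2] \), and let \( K=\tO(1/\eta) \) be the number of iterations for accuracy \( \eta \).
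Draw \( J \) indices independently and uniformly from \( \{1,\ldots,N\} \), and let \( f_J \) be the objective function of this subsample.
Run the algorithm on \( f_J \) with accuracy \( \eta \), and return \( \sigma\coloneqq(1-\eta)\cN(\rho_K)+\eta I/D \).
By Theorem \ref{thm_main}, Markov's inequality, and the bound \( -\log(1-\eta)\le2\eta \), we have
\begin{equation}
f_J(\sigma)\le f_J(\hat\rho)+10\eta\qquad\text{with probability at least }7/8. \label{eq_sample}
\end{equation}

The output belongs to the set
\[
\mathcal{C}\coloneqq\left\{UU^\dagger+(1-\|U\|_{\mathrm{F}}^2)I/D \;:\; U\in\mathbb{C}^{D\times K},\ \|U\|_{\mathrm{F}}^2\le1-\eta\right\}.
\]
Every element of \( \mathcal{C} \) is at least \( \eta I/D \), and the parametrization is \( 4 \)-Lipschitz from the Frobenius norm to the operator norm.
An \( \eta^2/(4D) \)-net of the parameters thus gives a fixed set \( \mathcal{C}'\subseteq\mathcal{C} \), of size at most \( (12D/\eta^2)^{2DK} \), that contains some \( \sigma' \) with \( (1+\eta)^{-1}\sigma\le\sigma'\le(1+\eta)\sigma \).
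Both \( f \) and \( f_J \) change by at most \( \eta \) between \( \sigma \) and \( \sigma' \).

Fix \( \omega\in\mathcal{C}' \).
Put \( x\coloneqq\sqrt{\cM(\omega)/\cM(\hat\rho)}\ge\sqrt{\eta/D} \) and \( \delta(\omega)\coloneqq1-\avg[x] \).
Optimality of \( \hat\rho \) gives \( \avg[x^2]=\ip{R(\hat\rho)}\omega\le\ip{R(\hat\rho)}{\hat\rho}=1 \), so \( \avg[(x-1)^2]\le2\delta(\omega) \).
By \eqref{eq_scalar} and \( \mathbf{1}_{\{x<1/2\}}\le4(x-1)^2 \),
\begin{equation}
f(\omega)-f(\hat\rho)=2\delta(\omega)+2\avg[x-1-\log x]\le\left(6+8\log(D/\eta)\right)\delta(\omega). \label{eq_hellinger}
\end{equation}
The product of the \( J \) sampled entries of \( x \) equals \( \exp(-J(f_J(\omega)-f_J(\hat\rho))/2) \) and has mean \( (1-\delta(\omega))^J \).
If \( \delta(\omega)\ge6\eta \), Markov's inequality gives
\[
\Pr\left[f_J(\omega)-f_J(\hat\rho)\le11\eta\right]\le\mathrm{e}^{11J\eta/2-6J\eta}=\mathrm{e}^{-J\eta/2}.
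\]
Choose \( J=\lceil(2/\eta)\log(8(12D/\eta^2)^{2DK})\rceil=\tO(D/\eta^2) \).
By \eqref{eq_sample} and a union bound over \( \mathcal{C}' \), we have \( \delta(\sigma')<6\eta \) with probability at least \( 3/4 \).
Then \eqref{eq_hellinger} gives \( f(\sigma)-f(\hat\rho)=O(\eta\log(D/\eta)) \), which is at most \( \eps \) for a suitable \( \eta=\Theta(\eps/\log(2D/\eps)) \).
A product on the subsample costs \( O(JT_1) \), so the running time is \( \tO(JT_1\eta^{-3/2})=\tO(T_1D\eps^{-7/2}) \). \qed

\end{document}
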